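\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ENVY}{\mathsf{ENVY}}
\newcommand{\LOSS}{\mathsf{LOSS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}{\|\beta\|_1}

\title{The Sample Complexity of Fair and Efficient Online Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the online allocation of $T$ indivisible items to $n$ additive agents with values in $[0,1]$. Zeng and Psomas showed that fairness and efficiency are incompatible against a non-adaptive adversary: sublinear envy rules out any efficiency guarantee better than that of random allocation. We show that a random sample of constant size removes this impossibility, and we determine the size. For every fixed $n\ge3$, seeing
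\[
\Theta\big(\eps^{-2+2/n}\log(1/\delta)\big)
\]
random items of an adversarial sequence in advance is necessary and sufficient for an allocation that, with probability $1-\delta$, has sublinear envy and is within $\eps T$ of the Pareto frontier. The envy of our algorithm is in fact bounded independently of $T$. If every agent values the whole sequence at $\Omega(T)$, the same number of samples gives a $(1-\eps)$-approximation of the maximum Nash welfare as well.

We also find the tradeoff for items that are independent but not identically distributed. One sample per distribution gives constant expected envy at a Pareto loss of $\tilde O(T^{(n-2)/(2n-2)})$. Every algorithm with expected envy $o(\sqrt T)$ loses $\Omega(T^{(n-2)/(2n-2)})$, even if it knows the distributions. Both results come from a structural theorem about divisible items: when supplies are known only up to a factor $1\pm\eta$, preventing envy costs order $\eta^{n/(n-1)}$ in efficiency.
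\end{abstract}

\section{Introduction}

Suppose that $T$ items are revealed one by one, and each has to be given to one of $n$ agents before the next is seen. A food bank that forwards perishable donations faces this problem. It would like no recipient to envy another, and it would like the outcome to be Pareto efficient. Offline, the two goals can be met together if items are divisible~\cite{Varian}. Online, envy alone can be kept at $\tilde O(\sqrt T)$ against an adaptive adversary~\cite{BKPP}, and much lower against a non-adaptive one~\cite{HPVX,KRR}.

Zeng and Psomas~\cite{ZP} asked when the two goals can be met together online, and found two extremes. If items are i.i.d.\ from a known distribution, whose support is finite and does not depend on $T$, then exact Pareto efficiency is compatible with the best possible fairness guarantee. If the sequence is fixed by an adversary, then an algorithm with sublinear envy cannot be better than $1/n$-Pareto efficient, which is what allocating at random achieves. They left open what happens between these two adversaries, and what happens when the distribution depends on $T$.

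Applications lie in between. Donations are seasonal, and their distribution is unknown, but there are records. The two extremes differ both in how regular the arrivals are and in how much the algorithm knows about them. We drop the regularity altogether and ask: \emph{how much must an online algorithm know about the items in order to be both fair and efficient?}

\subsection{Our Contributions}

We measure inefficiency by the \emph{Pareto loss}, the largest amount by which all agents could be made better off at once. In this overview $n\ge3$ is fixed. For two agents our bounds match up to logarithmic factors.

Our first result concerns the non-adaptive adversary. Let the algorithm see the values of $m$ uniformly random items before it starts. It learns nothing about the order. We show (Theorem~\ref{thm:upper}) that $m=O(\eps^{-2+2/n}\log(1/\delta))$ suffices for envy $O(\sqrt{\log(1/\delta)})$ and loss $\eps T$, with probability $1-\delta$, for all large $T$. Neither the sample size nor the envy depends on $T$, and the hidden constants are polynomial in $n$. On sequences that every agent values at $\Omega(T)$, which include the one behind the $1/n$ bound of~\cite{ZP}, the allocation also has nearly maximum Nash welfare (Corollary~\ref{cor:nash}).

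Two features of this bound do not follow from estimating a market equilibrium on the sample. Such an estimate leaves envy of order $T/\sqrt m$, which is linear in $T$. And $m$ samples determine frequencies only to within $m^{-1/2}$, whereas our loss per item is $m^{-n/(2n-2)}$, which is polynomially smaller.

Our second result (Theorem~\ref{thm:lower}) is a matching lower bound, in both $\eps$ and $\delta$. It also shows that there are only two useful operating points. One can have no loss and envy $O(T/\sqrt m)$ (Proposition~\ref{prop:exact}), or constant envy and loss $O(Tm^{-n/(2n-2)})$. Bringing the envy below a small constant times $T/\sqrt m$ already costs as much, up to a constant factor, as making it constant.

Our third result is for independent items with arbitrary distributions, which may vary over time and depend on $T$. This adversary lies between the two of~\cite{ZP}, and so does the answer. The price of envy $o(\sqrt T)$ is a loss of $\tilde\Theta(T^{(n-2)/(2n-2)})$. This is $T^{1/4}$ for three agents and $T^{1/3}$ for four, and it approaches $\sqrt T$ as $n$ grows. The upper bound needs one sample per distribution, and the lower bound holds for known distributions. At confidence $1-1/T$, the two match including the logarithmic factor. Table~\ref{tab} collects the results.

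\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{p{3.3cm}|p{5.6cm}|p{5.6cm}}
Setting & Lower bound & Upper bound\\\hline
Non-adaptive, no sample & Envy $o(T)$ forces loss $\Omega(T)$~\cite{ZP} & Constant envy, no efficiency beyond random allocation~\cite{HPVX,KRR}\\\hline
Non-adaptive, $m$ samples & Envy $o(T/\sqrt m)$ forces loss $\Omega(Tm^{-n/(2n-2)})$ (Theorem~\ref{thm:lower}) & Constant envy and loss $O(Tm^{-n/(2n-2)}+1)$ (Theorem~\ref{thm:upper})\\\hline
Independent items & Envy $o(\sqrt T)$ forces loss $\Omega(T^{(n-2)/(2n-2)})$ (Theorem~\ref{thm:lower}) & Constant envy and loss $\tilde O(T^{(n-2)/(2n-2)})$ (Theorem~\ref{thm:upper})\\\hline
\end{tabular}
\caption{Guarantees for fixed $n\ge3$ and a small constant failure probability.}\label{tab}
\end{table}

The upper bounds rest on a deterministic theorem about divisible items (Theorem~\ref{thm:structure}). Its proof first adds money. For arbitrary welfare weights, we announce each agent's total payment \emph{before} any item arrives, and we then allocate online so that the outcome is envy-free with these payments. Forecast errors are absorbed by small coalitions of agents who bid almost the same. A fixed point then chooses weights at which the payments are equal, so that the money cancels. The exponent $n/(n-1)$ comes from a pigeonhole argument over the $n-1$ losing bids. The lower bound is a cyclic market in which that argument is tight.

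\subsection{Related Work and Roadmap}

The closest paper is~\cite{ZP}, whose model we use. Its algorithm rests on a Pareto efficient fractional allocation in which each pair of agents is either strictly envy-free or treated identically. Our coalitions are a quantitative form of that dichotomy, obtained in a different way. Halpern et al.~\cite{HPVX} bound envy by $O(\sqrt{\log T})$ against a non-adaptive adversary, building on the online discrepancy algorithm of Kulkarni, Reis and Rothvoss~\cite{KRR}. They also obtain constant envy when all values, across both agents and items, are i.i.d.\ from a distribution that may depend on $T$. We use online discrepancy only for rounding.

Gao, Peysakhovich and Kroer~\cite{GPK} learn market equilibria from i.i.d.\ arrivals. Yang, Kumar and Kroer~\cite{YKK} obtain time-averaged regret $\tilde O(1/T)$ for Nash welfare and other means, for independent items with one sample per distribution. They do not constrain envy. Our lower bound shows that for $n\ge3$ and general distributions, this rate cannot be combined with envy $o(\sqrt T)$. Other kinds of advance information include total values~\cite{BGGJ} and each agent's exact value frequencies~\cite{NT}. We know of no earlier guarantee of sublinear envy and near efficiency from a sample of bounded size.

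Several ingredients are borrowed. Learning dual weights from a sample goes back to Devanur and Hayes~\cite{DH}. Revealing a sample of an adversarial input is a model of Kaplan, Naori and Raz~\cite{KNR}; see~\cite{FSW,GSW} for resource allocation. Our quotas are confidence bounds, like the guardrails of Sinclair et al.~\cite{SJBY}, who find an envy--efficiency tradeoff when agents, rather than items, arrive online. Choosing welfare weights by a fixed point is Negishi's method~\cite{Negishi}, and reading the weights as bid multipliers is familiar from pacing equilibria~\cite{Pacing}.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:upper} derives the upper bounds from the structural theorem, which is proved in Section~\ref{sec:structure}. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:conclusion} lists what remains open. The appendix contains the deferred proofs.

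\section{Preliminaries}\label{sec:prelim}

There are $n\ge2$ agents and $T$ items. We identify item $t$ with its value vector $v_t=(v_{1t},\dots,v_{nt})\in[0,1]^n$. A fractional allocation $X$ gives a share $X_{it}\ge0$ of item $t$ to agent $i$, with $\sum_iX_{it}=1$. Agent $k$ values the bundle of agent $i$ at $v_k(X_i)=\sum_tv_{kt}X_{it}$. An allocation is integral if all shares are $0$ or $1$. An online algorithm knows $n$ and $T$, and fixes the shares of item $t$ before it sees $v_{t+1}$. Unless we say otherwise, its output must be integral.

\paragraph{Adversary models.}
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item \textbf{Non-adaptive adversary with $m$ samples.} The adversary fixes the sequence. The algorithm first sees the value vectors, but not the positions, of $m$ items drawn independently and uniformly from it. All $T$ items then arrive.
\item \textbf{Independent items.} The adversary fixes distributions $D_1,\dots,D_T$ on $[0,1]^n$, and the $v_t\sim D_t$ are independent. Values may be correlated across agents. The algorithm first sees one independent draw $\hat v_t$ from each $D_t$.
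\end{enumerate}
In both models the \emph{forecast} is the uniform distribution on the sample.

\paragraph{Fairness and efficiency.}
We write
\[
\ENVY(X)=\max_{i,k}\big(v_k(X_i)-v_k(X_k)\big),\qquad
\LOSS(X)=\max_Y\min_k\big(v_k(Y_k)-v_k(X_k)\big),
\]
where $Y$ ranges over fractional allocations of the realized items. The loss is the additive version of the notion used in~\cite{ZP}, where an allocation is $\alpha$-Pareto efficient if no other makes every agent more than $1/\alpha$ times better off. The Nash welfare of $X$ is $\big(\prod_kv_k(X_k)\big)^{1/n}$. An allocation within a factor $\alpha$ of the maximum Nash welfare is $\alpha$-Pareto efficient. Constants hidden in $O(\cdot)$ are absolute unless we say that some parameters are fixed.

\section{When a Sample Reconciles Fairness and Efficiency}\label{sec:upper}

For $\delta\in(0,1/2)$, define the noise level
\[
\sigma=\sqrt{\frac{n\log n+\log(1/\delta)}{m}}\ \text{ in model (1)},\qquad
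\sigma=\sqrt{\frac{n\log(nT)+\log(1/\delta)}{T}}\ \text{ in model (2)}.
\]

\begin{theorem}\label{thm:upper}
Let $n\ge3$. In both models there is an online algorithm whose allocation $A$ satisfies, with probability at least $1-\delta$,
\[
\ENVY(A)\le K\quad\text{and}\quad\LOSS(A)\le O\big(n\,\sigma^{n/(n-1)}\,T\big)+K,
\qquad\text{where } K=O\big(\sqrt{n\log(n/\delta)}\big).
\]
For $n=2$ the same holds with an extra factor $\log^3(2+1/\sigma)$ in the first term of the loss. If $\delta=1/T$, then $\E[\ENVY(A)]=O(\sqrt{n\log n})$.
\end{theorem}

For $n\ge3$, a loss of $\eps T+K$ therefore takes $O\big((n/\eps)^{2-2/n}(n\log n+\log(1/\delta))\big)$ samples. The next two statements are proved in the appendix.

\begin{corollary}\label{cor:nash}
Fix $n\ge3$ and $\nu>0$. In model (1), with $m=O(\eps^{-2+2/n}\log(1/\delta))$ and $T$ large enough, the following holds with probability at least $1-\delta$. The envy is at most $K$, and if every agent values the whole sequence at $\nu T$ or more, the Nash welfare is at least $1-\eps$ times the fractional optimum.
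\end{corollary}

Nash welfare is concave, so on these sequences the algorithm is also $(1-\eps)(1-\delta)$-Pareto efficient ex ante. This is the quantity that cannot exceed $1/n$ without a sample.

\begin{proposition}\label{prop:exact}
In both models there is an online algorithm that is always Pareto efficient and has envy $O(\sigma T)+K$ with probability at least $1-\delta$.
\end{proposition}

\subsection{Warm-up: Quotas}

Fix weights $\beta\in(0,\infty)^n$, and call $\beta_kv_k$ the \emph{bid} of agent $k$ for an item $v$. The \emph{price} of $v$ is $p(v)=\max_k\beta_kv_k$. For $v\ne0$, the \emph{winner} is the highest bidder of least index, and the \emph{gap} of agent $k$ is
\[
g_k(v)=1-\beta_kv_k/p(v)\in[0,1].
\]
Let $W_i\subseteq[0,1]^n$ be the set of vectors won by $i$. For a set $C$ of vectors, let
\[
\mu_i(C)=\frac1T\sum_{t:\,v_t\in C}v_{it}.
\]
Let $\hat\mu_i(C)$ be the expectation of $v_i\mathbf 1_C(v)$ under the forecast. When $C\subseteq W_i$, we call these numbers the \emph{mass} and the \emph{predicted mass} of $C$.

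The rest of this subsection is motivation. Suppose the mass of each $W_i$ is predicted to within $\eta$. Give agent $i$ the items she wins until their mass reaches the quota $Q_i=\max\{\hat\mu_i(W_i)-\eta,0\}$, and split the overflow equally among all agents. Every quota is filled, whatever the order. No agent bids more than $\beta_iQ_i$ for the quota of $i$, and $i$ bids exactly that. So if the numbers $\beta_iQ_i$ are equal, there is no envy. Only the overflow is misallocated, and the loss is at most $2\eta T$.

To lose less, we should split the overflow only among agents with small gaps. The others may then envy the members of this coalition. To prevent that, we also let the coalition share a fraction $\phi$ of \emph{every} item. If the outsiders have gaps above $\theta$, this creates a margin of about $\phi\theta$ against their envy, so $\phi\approx\eta/\theta$ is enough. If the members have gaps below $\rho\theta$, it costs $\phi\rho\theta\approx\rho\eta$. Now take $\rho=\eta^{1/(n-1)}$. There are $n$ intervals $(\rho^{j+1},\rho^j]$ with $0\le j<n$ and only $n-1$ losing bids, so some interval contains no gap and provides $\theta$. The cost is $\rho\eta=\eta^{n/(n-1)}$.

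Different items have different gaps, and rare kinds of items are predicted less well. We therefore repeat this construction in rounds, each of which serves half of the remaining mass.

\subsection{Accurate Forecasts}

Fix $\eta\in(0,1]$. For $r\ge0$ let
\[
M_r=2^{-r},\qquad \eta_r=(r+1)2^{r/2}\eta,\qquad \rho_r=(48n\eta_r)^{1/(n-1)}.
\]
Let $R$ be the least $r$ with $\rho_r>1/(16n)$, and put
\[
\lambda=2\sum_{r=0}^RM_r\rho_r^n,\qquad \zeta=24\eta+\lambda .
\]
Since $\eta_r\le3\eta_{r-1}$, we have $\eta_r\le1$ for all $r\le R$. For $n\ge3$ the exponent $n/(n-1)$ is at most $3/2$, so $M_r\rho_r^n\le(48n\eta)^{n/(n-1)}(r+1)^{3/2}2^{-r/4}$. For $n=2$ we have $M_r\rho_r^2=O((r+1)^2\eta^2)$ and $R=O(\log(2/\eta))$. Hence
\begin{equation}\label{eq:lambda}
\lambda=O\big(n\eta^{n/(n-1)}\big)\ \text{ for }n\ge3,\qquad \lambda=O\big(\eta^2\log^3(2/\eta)\big)\ \text{ for }n=2 .
\end{equation}

The algorithm needs predictions only for the following sets. Fix $\beta$ and an agent $i$. A \emph{list} is a possibly empty sequence $L=(k_1,\dots,k_{s-1})$ of distinct agents other than $i$. For $U\subseteq W_i$ put
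\[
U\langle L,r\rangle=\{v\in U:\ g_{k_\ell}(v)\le\rho_r^{\,n-\ell}\text{ for }\ell=1,\dots,s-1\}.
\]
The set $W_i$ is the round-$0$ \emph{remainder}. If $U$ is a round-$r$ remainder, then $U$ and all the sets $U\setminus U\langle L,r\rangle$ are round-$(r+1)$ remainders. A round-$r$ \emph{test set} is a set $U\langle L,r\rangle$ or $U\langle L,r\rangle\setminus U\langle L',r\rangle$, where $U$ is a round-$r$ remainder and $L'$ is $L$ with one agent appended.

\begin{definition}
The forecast is \emph{$\eta$-accurate} if, for all $\beta$, all $i$, all $r\le R$ and all round-$r$ test sets $C$ with $\hat\mu_i(C)\le M_r$,
\[
|\mu_i(C)-\hat\mu_i(C)|\le\eta_rM_r .
\]
\end{definition}

For example, a forecast is $\eta$-accurate if the true frequency of every value vector is within a factor $1\pm\eta$ of its forecast frequency. Samples are accurate too, by a uniform convergence argument given in the appendix.

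\begin{lemma}\label{lem:sample}
There is an absolute constant $c_1$ such that, in both models, if $\eta=c_1\sigma\le1$, then the forecast is $\eta$-accurate with probability at least $1-\delta/2$.
\end{lemma}

We can now state the structural theorem.

\begin{theorem}\label{thm:structure}
There is a deterministic algorithm that, given $T$, $\eta$ and a forecast, chooses weights $\beta\in(0,\infty)^n$ and then builds a fractional allocation $X$ online. If the forecast is $\eta$-accurate, then:
\begin{enumerate}[label=(\alph*)]
\item $\ENVY(X)\le2$;
\item $\sum_k\beta_k\big(v_k(Y_k)-v_k(X_k)\big)\le(2\lambda T+1)\nb$ for every fractional allocation $Y$, and hence $\LOSS(X)\le2\lambda T+1$;
\item $|\beta_kv_k(X_k)-T|\le(2\zeta T+2)\nb$ for every $k$.
\end{enumerate}
\end{theorem}

\subsection{From Divisible to Indivisible Items}

The last ingredient is online rounding. The next lemma combines~\cite{KRR} with bit-by-bit rounding~\cite{LSV}, a combination used in~\cite{HPVX}. The appendix proves the form we need.

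\begin{lemma}\label{lem:round}
Let the items and a fractional allocation $X$ be fixed in advance and revealed online. A randomized online algorithm produces an integral allocation $A$ such that $A_{it}=0$ whenever $X_{it}=0$, and for all $i,k$ and $x\ge0$,
\[
\Pr\big[\,|v_k(A_i)-v_k(X_i)|>1+x\,\big]\le2e^{-x^2/(200n)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\eta=c_1\sigma$. If $\eta>1$, the bound on the loss is trivial and we round the equal split. Otherwise we run the algorithm of Theorem~\ref{thm:structure} and round its output $X$ by Lemma~\ref{lem:round}. This is allowed because $X$ depends only on the sample and the items.

With probability $1-\delta/2$ the forecast is $\eta$-accurate. With probability $1-\delta/2$, rounding changes each of the $n^2$ numbers $v_k(X_i)$ by $O(\sqrt{n\log(n/\delta)})$. Parts (a) and (b) and~\eqref{eq:lambda} now give both bounds. Finally, the largest rounding error has expectation $O(\sqrt{n\log n})$, and an inaccurate forecast adds at most $\delta T$ to the expected envy.
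\end{proof}

Accuracy does not depend on the order of the items, and Theorem~\ref{thm:structure} holds for every order. So in model (1) the adversary may even reorder the items adaptively, after seeing the sample and the past decisions. In that case we round each item independently, and Azuma's inequality gives the same bounds with $K=O(\sqrt{T\log(n/\delta)})$.

\section{Preventing Envy with an Inexact Forecast}\label{sec:structure}

In this section we prove Theorem~\ref{thm:structure}. Write $u_k(\cdot)=v_k(\cdot)/T$. We first solve a problem with money, for arbitrary weights.

\subsection*{Prepaid Allocations}

\begin{lemma}\label{lem:prepaid}
For every $\beta\in(0,\infty)^n$, Algorithm~\ref{alg} computes payments $P_k\in[0,\beta_k]$ from the forecast alone, and then builds a fractional allocation $X$ online. Let $\bar p=\frac1T\sum_tp(v_t)$. If the forecast is $\eta$-accurate, then:
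\begin{enumerate}[label=(\roman*)]
\item $\beta_ku_k(X_k)-P_k\ge\max\{0,\ \beta_ku_k(X_i)-P_i\}$ for all $i,k$;
\item $\sum_k\beta_ku_k(X_k)\ge\bar p-\lambda\nb$;
\item $\sum_kP_k\ge\bar p-\zeta\nb$.
\end{enumerate}
\end{lemma}

\begin{algorithm}[ht]
\caption{Prepaid allocation for weights $\beta$}\label{alg}
\textbf{Planning.} For each agent $i$, partition $W_i$ into \emph{classes} as follows. Start with $U=W_i$. For $r=0,\dots,R-1$, skip round $r$ if $\hat\mu_i(U)\le M_r/2$, and otherwise do steps 1--3.
\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item Set $C=U$ and $S=\{i\}$.
\item While there is an agent $k\notin S$ for which $H_k=\{v\in C:g_k(v)>\rho_r^{\,n-|S|}\}$ has $\hat\mu_i(H_k)<\hat\mu_i(C)/(2n)$, take the least such $k$, remove $H_k$ from $C$, and add $k$ to $S$.
\item Make $C$ a class with coalition $S$, and remove $C$ from $U$. Set
\begin{gather*}
\theta=\rho_r^{\,n-|S|},\qquad \phi=\rho_r^{\,|S|-1},\qquad \underline\mu=\hat\mu_i(C)-\eta_rM_r,\\
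Q=(1-\phi)\underline\mu,\qquad \pi=(1-\rho_r\theta)\phi\underline\mu .
\end{gather*}
\end{enumerate}
What is left of $U$ is the \emph{last class}. Its coalition consists of all agents, and it has $\phi=\pi=0$ and $Q=\max\{\hat\mu_i(U)-\eta_RM_R,0\}$.

\smallskip
\textbf{Payments.} For each class in $W_i$, agent $i$ pays $\beta_iQ$, and each member of the coalition $S$ (including $i$) pays $\beta_i\pi/|S|$.

\smallskip
\textbf{Allocation.} Each class in $W_i$ has a \emph{quota lot}, owned by $i$, and a \emph{pool}, split equally among $S$ item by item. When an item of the class arrives, put into the quota lot the largest fraction of it, up to $1-\phi$, that keeps $u_i(\text{quota lot})\le Q$. Put the rest into the pool. Items with $v=0$ are allocated arbitrarily.
\end{algorithm}

\begin{proof}
\emph{The classes.} We claim that $\hat\mu_i(U)\le M_r$ at the start of round $r$. This is true for $r=0$ and is preserved by a skipped round. Otherwise, step 2 runs at most $n-1$ times, so it keeps at least a fraction $(1-\frac1{2n})^{n-1}\ge\frac12$ of the predicted mass. This proves the claim. It also shows that $\hat\mu_i(U)\le M_R$ for the last class.

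Consider a class $C\subseteq W_i$ made in round $r<R$, and write $M=M_r$, $\rho=\rho_r$ and $e=\eta_rM$. Let $H_k=\{v\in C:g_k(v)>\theta\}$. Then
\begin{gather}
M/4\le\hat\mu_i(C)\le M,\qquad \rho\le\frac1{16n},\qquad \phi\theta=\rho^{n-1}=48n\eta_r,\label{eq:par}\\
g_k(v)\le\rho\theta\quad\text{for all }k\in S,\ v\in C,\label{eq:in}\\
\hat\mu_i(H_k)\ge M/(8n)\quad\text{for all }k\notin S.\label{eq:out}
\end{gather}
For~\eqref{eq:in}, note that the winner has gap $0$, and that the $\ell$-th agent to be added has gap at most $\rho^{n-\ell}$ on $C$, where $\ell\le|S|-1$. Inequality~\eqref{eq:out} is the stopping condition of step 2. The sets $C$ and $H_k$ are round-$r$ test sets, and the last class is a round-$R$ test set.

By~\eqref{eq:par} we have $e\le M/4$, so $\underline\mu\ge0$ and all payments are nonnegative. For a class $C$, the winner pays at most $\beta_i(Q+\pi)\le\beta_i\hat\mu_i(C)$. Another member $k$ pays at most $(1-\rho\theta)\beta_i\hat\mu_i(C)\le\beta_k\hat\mu_k(C)$, by~\eqref{eq:in}, and pays nothing for a last class. Classes are disjoint, so $P_k\le\beta_k$. From now on assume that the forecast is $\eta$-accurate.

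\emph{The lots.} For a class made in round $r<R$ we have $\underline\mu\le\mu_i(C)\le\underline\mu+2e$. Thus $(1-\phi)\mu_i(C)\ge Q$, and the quota lot ends with mass exactly $Q$. The pool $B$ contains at least a fraction $\phi$ of every item of $C$, and its mass satisfies
\begin{equation}\label{eq:pool}
\phi\underline\mu\le u_i(B)=\mu_i(C)-Q\le\phi\underline\mu+2e .
\end{equation}
In a last class the quota is also filled exactly, and the pool has mass at most $2\eta_RM_R$.

\emph{Part (i).} Let a quota lot cost $\beta_iQ$ and a pool cost $\beta_i\pi$. We show that every owner $k$ of a lot has a bid $\beta_ku_k(\text{lot})$ at least its cost, and that every other agent has a bid at most its cost. Owners have equal shares of the lot and of its cost. So (i) then holds for each lot separately, and we add over the lots.

The claim is clear for a quota lot, as $i$ is a highest bidder on all of its items. It is also clear for the pool of a last class, which is free and is owned by everyone. Consider any other pool $B$. For $k\in S$, \eqref{eq:in} and~\eqref{eq:pool} give
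\[
\beta_ku_k(B)\ge(1-\rho\theta)\beta_iu_i(B)\ge\beta_i\pi .
\]
For $k\notin S$, accuracy and~\eqref{eq:out} give $\mu_i(H_k)\ge M/(8n)-e$. The pool contains a fraction at least $\phi$ of each item of $H_k$, and $k$ has gap above $\theta$ on these items. Hence
\[
\frac{\beta_ku_k(B)}{\beta_i}\le u_i(B)-\phi\theta\,\mu_i(H_k)\le\phi\underline\mu+3e-\frac{\phi\theta M}{8n}
=\phi\underline\mu-\frac{\phi\theta M}{16n}\le\phi\underline\mu-\rho\theta\phi\underline\mu=\pi .
\]
The equality uses $3e=\phi\theta M/(16n)$, and the last inequality uses $\rho\le1/(16n)$ and $\underline\mu\le M$.

\emph{Part (ii).} Only pools contribute to $\bar p-\sum_k\beta_ku_k(X_k)$. By~\eqref{eq:in} and~\eqref{eq:pool}, a pool from round $r<R$ contributes at most
\[
\beta_i\rho\theta\,u_i(B)\le\beta_i(\rho\theta\phi M+2\rho\eta_rM)\le2\beta_iM_r\rho_r^n .
\]
The pool of a last class contributes at most $2\beta_i\eta_RM_R=\beta_iM_R\rho_R^{n-1}/(24n)\le\beta_iM_R\rho_R^n$. Each agent wins at most one class per round, so the total is at most $\lambda\nb$.

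\emph{Part (iii).} The difference $\bar p-\sum_kP_k$ is the sum of $\beta_i(u_i(B)-\pi)$ over all pools. In every round $r\le R$ we have $u_i(B)-\pi\le2\eta_rM_r+M_r\rho_r^n$. Finally, $\sum_r\eta_rM_r\le\eta\sum_{r\ge0}(r+1)2^{-r/2}\le12\eta$.
\end{proof}

\subsection*{Removing the Money}

The payments are discontinuous in $\beta$, so we interpolate between nearby weights. It is important here that the payments are known before the first item arrives.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take the grid of mesh $1/(4T)$ in the box $[1/4,T]^n$, and a triangulation of the box that subdivides each grid cell without new vertices. Each $\beta$ in the box is a convex combination $\sum_b\omega_b(\beta)\,b$ of the vertices of a simplex containing it. The coefficients $\omega_b$ are continuous, and
\begin{equation}\label{eq:near}
\omega_b(\beta)>0\ \Longrightarrow\ |b_k-\beta_k|\le1/(4T)\le\beta_k/T\quad\text{for all }k.
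\end{equation}
Let $P^b$ and $X^b$ be the payments and the allocation of Lemma~\ref{lem:prepaid} for weights $b$. Define
\[
F_k(\beta)=\sum_b\omega_b(\beta)P^b_k+\beta_k/T .
\]
Since $0\le P^b_k\le b_k$, we have $F_k\le1$ on the face $\beta_k=1/4$ and $F_k\ge1$ on the face $\beta_k=T$. By the Poincar\'e--Miranda theorem, some $\beta$ has $F_k(\beta)=1$ for all $k$. It depends only on $T$, $\eta$ and the forecast. The algorithm runs the at most $n+1$ copies of Algorithm~\ref{alg} that have $\omega_b=\omega_b(\beta)>0$, and outputs $X=\sum_b\omega_bX^b$. Note that $\sum_b\omega_bP_k^b=1-\beta_k/T$.

Suppose the forecast is $\eta$-accurate, so that Lemma~\ref{lem:prepaid} applies to all these copies. All values of $u_k$ lie in $[0,1]$. By (i) and~\eqref{eq:near},
\[
\beta_k\big(u_k(X^b_i)-u_k(X^b_k)\big)\le P^b_i-P^b_k+\beta_k/T .
\]
Averaging gives $\beta_k(u_k(X_i)-u_k(X_k))\le(2\beta_k-\beta_i)/T\le2\beta_k/T$, which is (a).

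For weights $b$, every allocation $Y$ has $\sum_kb_ku_k(Y_k)\le\bar p$. So (ii) and~\eqref{eq:near} give
\[
\sum_k\beta_k\big(u_k(Y_k)-u_k(X^b_k)\big)\le\lambda\|b\|_1+\nb/T\le(2\lambda+1/T)\nb ,
\]
and averaging gives (b).

The numbers $b_ku_k(X_k^b)-P_k^b$ are nonnegative by (i), and their sum is at most $\zeta\|b\|_1\le2\zeta\nb$ by (iii). Replacing $b_k$ by $\beta_k$ and averaging gives $|\beta_ku_k(X_k)-1|\le2\zeta\nb+2\beta_k/T$, which implies (c).
\end{proof}

\section{When the Sample is Too Small}\label{sec:lower}

The following bounds hold even for algorithms that may split items. In this section $\sigma$ is a free parameter.

\begin{theorem}\label{thm:lower}
For every $n\ge2$ there is $c=c(n)>0$ with the following property. Let $0<\sigma\le c$ and $T\ge1/(c\sigma)$. Say that an allocation \emph{fails} if its envy exceeds $c\sigma T$ or its loss exceeds $c\sigma^{n/(n-1)}T$.
\begin{enumerate}[label=(\arabic*)]
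\item With $m$ samples, every online algorithm fails on some sequence with probability at least $\frac14e^{-3m\sigma^2}$.
\item If $\sigma\ge T^{-1/2}$, there are distributions $D_1,\dots,D_T$, each supported on at most two points, on which every online algorithm fails with probability at least $c\,e^{-3T\sigma^2}$, even if it knows them.
\end{enumerate}
\end{theorem}

Fix $n$. Choosing $\sigma$ with $c\sigma^{n/(n-1)}=\eps$ in part (1) shows that, for small $\eps$ and $\delta\le1/8$, sublinear envy and loss at most $\eps T$ require $\Omega(\eps^{-2+2/n}\log(1/\delta))$ samples. In part (2), $\sigma=T^{-1/2}$ shows that expected envy $o(\sqrt T)$ forces expected loss $\Omega(T^{(n-2)/(2n-2)})$. The choice $\sigma^2=(\log T)/(6T)$ matches Theorem~\ref{thm:upper} at $\delta=1/T$ up to a constant factor, for $n\ge3$.

The proof uses a divisible market. Index both the agents and $n$ item types by $\mathbb Z_n$. Let $a=1/(100n^2)$ and $\rho=\sigma^{1/(n-1)}$, and assume $\rho\le a$.
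\begin{itemize}[leftmargin=*]
\item For $n\ge3$, agent $i$ values a unit of type $i+r$ at $1-d_r$, where $d_0=0$ and $d_r=a\rho^{n-r}$ for $1\le r\le n-1$. In particular $d_1=a\sigma$ and $d_{n-1}=a\rho$.
\item For $n=2$, both agents value type $1$ at $1$. Type $0$ is worth $1/2$ to agent $0$ and $(1-a\sigma)/2$ to agent $1$.
\end{itemize}
Every type $j\ne0$ has supply $s_j=1$, and type $0$ has supply $s_0\in[1-\sigma,1+2\sigma]$. Write $x_{ij}$ for the amount of type $j$ given to agent $i$. Call $x$ \emph{good} if its envy is at most $a\sigma$ and its loss is at most $a^2\rho^n$.

\begin{lemma}\label{lem:market}
Let $x$ and $\bar x$ be allocations for supplies $s_0\le1$ and $\bar s_0\ge1+\sigma$ of type $0$. If they agree on all other types, they are not both good.
\end{lemma}

\begin{proof}
Let $n\ge3$, and consider any good allocation $x$, for any $s_0\in[1-\sigma,1+2\sigma]$. Define the quantity $q_i=\sum_jx_{ij}$ and the waste $w_i=\sum_jx_{ij}d_{j-i}$ of agent $i$. Her utility is $q_i-w_i$. Put $w=\sum_iw_i$ and $\Delta=\max_iq_i-\min_iq_i$.

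\emph{Low envy forces nearly equal quantities.} For all $r\in\mathbb Z_n$ we have $d_{r+1}\le a\sigma+d_r/\rho$. Agent $i$ envies agent $i+1$ by at most $a\sigma$, so
\[
q_{i+1}-q_i\le a\sigma+\sum_jx_{i+1,j}d_{j-i}\le a\sigma+a\sigma q_{i+1}+w_{i+1}/\rho .
\]
Add these inequalities along the cycle, from the smallest quantity to the largest. Since $\sum_iq_i\le n+1$, we get
\begin{equation}\label{eq:spread}
\Delta\le3na\sigma+w/\rho .
\end{equation}

\emph{Low loss forces low waste.} We construct an allocation with quantities $q_i'=q_i-w_i+w/n$ and almost no waste. Let $G=\sum_i|q_i'-s_i|$. The $q_i$ and the $s_i$ have the same mean, so by~\eqref{eq:spread},
\[
G\le n\Delta+4\sigma+2w\le5\sigma+(n+2)w/\rho .
\]
As $w\le(n+1)a\rho$, this gives $G\le1/2$. The numbers $q_i'-s_i$ sum to zero, so there are $f_i\in[0,G]$ with $f_{i+1}-f_i=q'_i-s_i$ for all $i$. Give agent $i$ an amount $s_i-f_i\ge0$ of type $i$ and an amount $f_{i+1}$ of type $i+1$. Her utility is then at least $q_i'-a\sigma G$, so she gains at least $w/n-a\sigma G$. Since $x$ is good,
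\[
\frac wn\le a^2\rho^n+5a\sigma^2+(n+2)a\,\frac\sigma\rho\,w\le6a^2\rho^n+\frac w{2n}.
\]
Here we used $\sigma^2=\rho^{2n-2}\le a\rho^n$, which holds as $n\ge3$. Together with~\eqref{eq:spread}, this yields
\begin{equation}\label{eq:good}
w\le12na^2\rho^n\qquad\text{and}\qquad\Delta\le4na\sigma .
\end{equation}

\emph{The extra supply forces waste.} Suppose both $x$ and $\bar x$ are good. The mean quantity in $\bar x$ exceeds that in $x$ by at least $\sigma/n$. By~\eqref{eq:good}, $\bar q_1-q_1\ge\sigma/n-8na\sigma\ge\sigma/(2n)$. The allocations differ only on type $0$, so $\bar x_{1,0}\ge\sigma/(2n)$. Therefore
\[
\bar w\ge d_{n-1}\,\frac{\sigma}{2n}=\frac{a\rho^n}{2n}>12na^2\rho^n ,
\]
which contradicts~\eqref{eq:good}.

Now let $n=2$, so that $\rho=\sigma$ and $a=1/400$. Let $z=x_{0,1}-x_{1,1}$, which is the same for $x$ and $\bar x$. In a good allocation the two envy constraints give $|z+s_0/2-x_{1,0}|\le2a\sigma$. If both allocations are good, then $\bar x_{1,0}\ge\sigma/2-4a\sigma\ge\sigma/4$. Also $z\ge-0.6$, so agent $0$ holds at least $0.2$ of type $1$. In $\bar x$, let agent $1$ trade $\sigma/4$ of type $0$ for $(1-a\sigma/2)\sigma/8$ of type $1$. Both agents gain $a\sigma^2/16>a^2\sigma^2$, a contradiction.
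\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N=\lfloor T/(n+1)\rfloor$, and count $N$ items as one unit of supply. For small enough $c$ we have $\rho\le a$ and $\sigma N\ge1$, and every allocation that is not good fails. Each sequence below opens with a \emph{first season} of $N$ items of each type $j\ne0$. All later items are of type $0$ or are worthless to everyone.

(1) Let $h=\lceil\sigma N\rceil\le2\sigma N$. After the first season, sequence $I$ has $N$ items of type $0$ and sequence $\bar I$ has $N+h$. Let $\mathcal E$ be the event that the algorithm's allocation of the first season can be extended to a good allocation for $I$. This event depends only on the sample and on the algorithm's coins. Outside $\mathcal E$ the algorithm fails on $I$. On $\mathcal E$ it fails on $\bar I$, by Lemma~\ref{lem:market}.

The laws of one sample under $I$ and $\bar I$ differ by $h/T$ on two points, each of which has probability at least $N/T$ under $I$. Their Kullback--Leibler divergence is at most their $\chi^2$ divergence, which is at most $2h^2/(NT)\le3\sigma^2$. The Bretagnolle--Huber inequality~\cite[Lemma 2.6]{Tsybakov} states that $\mathsf P(\mathcal E^c)+\bar{\mathsf P}(\mathcal E)\ge\frac12\exp(-\mathrm{KL}(\bar{\mathsf P}\|\mathsf P))$ for any two laws. So the two failure probabilities add up to at least $\frac12e^{-3m\sigma^2}$.

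(2) Let each of the $2N$ items after the first season be of type $0$ with probability $1/2$, and worthless otherwise. Any further items are worthless. The number $Z$ of items of type $0$ is binomial, and is independent of how the first season is allocated. For any such allocation, Lemma~\ref{lem:market} shows that the algorithm fails for all $Z\in[N-\sigma N,N]$ or for all $Z\in[N+\sigma N,N+2\sigma N]$. For $0\le h\le N/4$,
\[
\Pr[Z=N\pm h]=4^{-N}\binom{2N}{N}\prod_{\ell=1}^h\Big(1-\frac{2\ell-1}{N+\ell}\Big)\ge\frac{e^{-2h^2/N}}{2\sqrt N}.
\]
Each of the two intervals contains at least $\sigma N/2$ integers. So each has probability at least $\frac14\sigma\sqrt N\,e^{-8\sigma^2N}\ge c\,e^{-3T\sigma^2}$.
\end{proof}

These sequences have only $n$ kinds of valuable items, so comparing with integral allocations only would change the loss by at most $n$. In part (1), every agent values the sequence at $T/3$ or more when $T$ is large. Moreover, a loss of $\eps T$ means that all agents can be improved by a factor $1+\eps$. Hence the sample size in Corollary~\ref{cor:nash} is also optimal, for every fixed $\nu\le1/3$.

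\section{Conclusion and Future Directions}\label{sec:conclusion}

The conflict between fairness and efficiency in adversarial online allocation disappears once the algorithm has a rough picture of the items, with no knowledge of their order. A relative error $\eta$ in that picture costs order $\eta^{n/(n-1)}$ in efficiency. This one exponent determines both the sample complexity against a non-adaptive adversary and the tradeoff for independent items.

\paragraph{Computational considerations.}
Algorithm~\ref{alg} uses polynomially many real arithmetic operations. The rounding step can use the linear-time algorithm of Aden-Ali~\cite{AdenAli} in place of~\cite{KRR}. The weights can be found by solving a linear feasibility problem in each simplex of the triangulation, which takes polynomial time for fixed $n$. We do not know how to find them in time polynomial in $n$.

\paragraph{Future directions.}
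Our bounds are tight for fixed $n\ge3$. For two agents a factor $\log^3(1/\eps)$ remains in the sample complexity, and the best polynomial dependence on $n$ is open. Our envy guarantee is additive, so it is natural to ask for envy-freeness up to a constant number of items when values have no known upper bound. It would also be interesting to know whether the same exponent governs chores.

\appendix
\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:sample}}

Let $\mathcal F_r$ be the family of functions $v\mapsto v_i\mathbf 1_C(v)$, over all $\beta$, all $i$ and all round-$r$ test sets $C\subseteq W_i$. Let $\Pi_r(N)$ be the largest number of distinct restrictions of $\mathcal F_r$ to $N$ points.

A test set is specified by $\beta$ and by a discrete description, consisting of $i$, one list or a skip for each round, and possibly one appended agent. There are at most $n^{2n(r+1)}$ descriptions. Given a description, the membership of $N$ given points is determined by the signs of the forms
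\[
\beta_kv_k-(1-\theta)\beta_iv_i,\qquad k\ne i,\quad\theta\in\{0\}\cup\{\rho_{r'}^\ell:r'\le r,\ 1\le\ell<n\}.
\]
These are at most $h=Nn^2(r+1)$ linear forms in $\beta\in\mathbb R^n$, so they have at most $\sum_{j\le n}2^j\binom hj\le(2h+1)^n$ sign patterns. Thus
\begin{equation}\label{eq:growth}
\log\Pi_r(N)\le O\big((r+1)n\log n\big)+n\log N .
\end{equation}
The pseudo-dimension $d$ of $\mathcal F_r$ satisfies $2^d\le\Pi_r(d)$, so $d=O((r+1)n\log n)$.

Put $\alpha=\eta_r/4\le1/4$, $\tau=M_r/2$ and $\delta_r=2^{-r-2}\delta$. Write $\mu(f)$ and $\hat\mu(f)$ for the averages of $f$ over the items and over the sample. We show that, with probability at least $1-\delta_r$,
\begin{equation}\label{eq:rel}
|\mu(f)-\hat\mu(f)|\le\alpha\big(\mu(f)+\hat\mu(f)+\tau\big)\quad\text{for all }f\in\mathcal F_r .
\end{equation}
If $\hat\mu(f)\le M_r$, then~\eqref{eq:rel} gives $|\mu(f)-\hat\mu(f)|\le\frac{5\alpha}{2(1-\alpha)}M_r\le\eta_rM_r$. So the lemma follows by a union bound over $r$. Note that $\alpha^2\tau=(r+1)^2\eta^2/32$.

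\emph{Model (1).} Li, Long and Srinivasan~\cite{LLS} prove the following. For any distribution and any family of $[0,1]$-valued functions of pseudo-dimension $d$, an i.i.d.\ sample of size
\[
O\Big(\frac{d\log(1/\tau)+\log(1/\delta_r)}{\alpha^2\tau}\Big)
\]
satisfies~\eqref{eq:rel} with probability at least $1-\delta_r$, where $\mu$ denotes the expectation. For our parameters this size is $O((n\log n+\log(1/\delta))/\eta^2)$, which is at most $m$ when $c_1$ is large.

\emph{Model (2).} Condition on the unordered pairs $\{v_t,\hat v_t\}$. The orders within the pairs are independent and uniform. For fixed $f$, the quantity $T(\mu(f)-\hat\mu(f))$ is then a sum with independent random signs, whose squared coefficients add up to at most $T(\mu(f)+\hat\mu(f))$. By Hoeffding's inequality, except with probability $2e^{-y}$,
\[
|\mu(f)-\hat\mu(f)|\le\sqrt{2y\big(\mu(f)+\hat\mu(f)\big)/T}\le\alpha\big(\mu(f)+\hat\mu(f)\big)+\frac y{2\alpha T}.
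\]
Take $y=\log(2\Pi_r(2T)/\delta_r)$, and apply a union bound over the restrictions of $\mathcal F_r$ to the $2T$ points. By~\eqref{eq:growth}, $y=O((r+1)\sigma^2T)$, which is at most $2\alpha^2\tau T$ when $c_1$ is large. This gives~\eqref{eq:rel}. \qed

\subsection{Proof of Lemma~\ref{lem:round}}

Let $\|Z\|_{\psi_2}=\inf\{s>0:\E e^{Z^2/s^2}\le2\}$. We use~\cite[Theorem 1]{KRR}: there is an online algorithm that gives random signs to any fixed sequence of vectors of Euclidean norm at most $1$, so that the inner product of each signed prefix sum with each unit vector has $\psi_2$-norm at most $10$.

Let $J=\lceil\log_2(nT)\rceil$. When an item arrives, round its shares down to multiples of $2^{-J}$, and give the deficit to an agent whose original share was positive. Over all items, this changes each $v_k(X_i)$ by at most $nT2^{-J}\le1$.

Next, for $\ell=J,\dots,1$, do the following with the shares of the current item $t$. They are multiples of $2^{-\ell}$ and sum to $1$, so an even number of them are odd multiples. Pair up those agents. For each pair $(i,j)$, feed the vector $v_t\otimes(\mathbf e_i-\mathbf e_j)/\sqrt{2n}\in\mathbb R^{n^2}$ to the $\ell$-th of $J$ independent copies of the signing algorithm. According to the sign, move a share $2^{-\ell}$ from $j$ to $i$ or from $i$ to $j$. The shares become multiples of $2^{-\ell+1}$, they stay nonnegative, and zero shares stay zero. After level $1$ they are integral.

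Given the coins of the copies $\ell'>\ell$, the input of copy $\ell$ is a fixed sequence. So the total change in $v_k(X_i)$ at level $\ell$ has $\psi_2$-norm at most $10\sqrt{2n}\,2^{-\ell}$. By the triangle inequality, the sum over all levels has $\psi_2$-norm at most $10\sqrt{2n}$. Markov's inequality gives the tail bound. \qed

\subsection{Proof of Corollary~\ref{cor:nash}}

Here constants may depend on $n$ and $\nu$. Let $\eta$ be a small constant times $\eps^{1-1/n}$, and choose $m$ so that $c_1\sigma\le\eta$. Lemma~\ref{lem:sample} applies to this $\eta$, since its proof uses only $\eta\ge c_1\sigma$. Suppose that both events in the proof of Theorem~\ref{thm:upper} occur, and that $T$ is so large that the rounding error plus $2$ is at most $\lambda T$.

Put $u_k=v_k(A_k)/T$ and $z_k=\beta_ku_k-1$. For any fractional allocation $Y$, put $y_k=v_k(Y_k)/T$. Theorem~\ref{thm:structure} gives
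\[
\sum_k\beta_k(y_k-u_k)\le3\lambda\nb\qquad\text{and}\qquad|z_k|\le3\zeta\nb .
\]
When $Y$ is the equal split, we get $\nu\nb/n\le n+(3n\zeta+3\lambda)\nb$. For small $\eta$ it follows that $\nb\le2n^2/\nu$ and $|z_k|\le1/2$. Now let $Y$ maximize Nash welfare. We have $\log x\le x-1$, and $\log(1+z)\ge z-z^2$ for $|z|\le1/2$. Hence
\[
\sum_k\log\frac{y_k}{u_k}=\sum_k\big(\log(\beta_ky_k)-\log(1+z_k)\big)\le\sum_k\beta_k(y_k-u_k)+\sum_kz_k^2=O(\lambda+\zeta^2).
\]
By~\eqref{eq:lambda} this is $O(\eta^{n/(n-1)})$, which is at most $\eps$ by the choice of $\eta$. \qed

\subsection{Proof of Proposition~\ref{prop:exact}}

This is the equilibrium rounding of~\cite{ZP}, applied to the sample. For a fractional allocation of the sample, let $\hat u_k$ denote values divided by the sample size. Let $\hat X$ maximize $\sum_k\log(\hat u_k(\hat X_k)+\sigma)$, and put $\beta_k=1/(\hat u_k(\hat X_k)+\sigma)$. By first-order optimality, $\hat X$ gives each item only to its highest bidders.

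A \emph{priority rule} gives each item to the highest bidder who comes first in a fixed order of the agents. Among the allocations that give items only to highest bidders, every linear function of the vector $(\beta_k\hat u_k)_k$ is maximized by a priority rule. So we may assume that $\hat X$ is a convex combination of priority rules, without changing any agent's own utility. For all $i$ and $k$,
\[
\beta_k\hat u_k(\hat X_i)\le\beta_i\hat u_i(\hat X_i)\le1=\beta_k\big(\hat u_k(\hat X_k)+\sigma\big).
\]
Thus the normalized envy on the sample is at most $\sigma$.

Apply the same convex combination to the arriving items, and round by Lemma~\ref{lem:round}. Every item goes to a highest bidder under positive weights, so the result is Pareto efficient. It remains to compare the sample with the items. Consider the functions $v\mapsto v_k\mathbf 1[\text{the rule gives $v$ to }i]$, over all $\beta$, $i$, $k$ and priority rules. They have at most $n^2\,n!$ descriptions and depend only on the signs of the forms $\beta_jv_j-\beta_iv_i$, so they satisfy~\eqref{eq:growth} with $r=0$. By the proof of Lemma~\ref{lem:sample}, with probability at least $1-\delta/2$ their averages over the items and over the sample differ by $O(\sigma)$. The envy before rounding is therefore $O(\sigma T)$, and rounding adds at most $K$ with probability at least $1-\delta/2$. \qed

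\end{document}
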